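\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\numberwithin{equation}{section}
\parskip \medskipamount

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\renewcommand{\Pr}{\mathrm{P}}
\newcommand{\rr}{\mathrm{r}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\ek}{(2_k^{\mathrm{e}})}
\newcommand{\vk}{(2_k^{\mathrm{v}})}
\newcommand{\ekk}{(3_k^{\mathrm{e}})}
\newcommand{\vkk}{(3_k^{\mathrm{v}})}

\begin{document}

\title{Recurrence of the non-backtracking random walk:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a random walk on a bounded degree graph which avoids the edges, or the vertices, of its last $k$ steps. A theorem of Hermon compares its recurrence with that of the simple random walk. We give a short proof of all four parts of this theorem. The random time change and the flow comparison of the original proof are replaced by one identity and the Cauchy--Schwarz inequality. For $k=1$ the argument needs only a bound on the length of paths of degree two vertices, which answers a question of Hermon.
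\end{abstract}

\paragraph*{Keywords:}
{\small Non-backtracking random walk, recurrence, Dirichlet principle.}

\section{Introduction}

This note concerns the relation between the simple random walk (\textbf{SRW}) on a graph, the non-backtracking random walk (\textbf{NBRW}), and the variants of the latter that remember $k$ steps. On regular graphs of degree at least three, the SRW and the NBRW can be coupled, and one is recurrent iff the other is \cite[Proposition 1.1]{H}. Jung and Markowsky \cite{JM} gave a short proof of this by erasing backtracks, and extended it to biregular graphs and to bounded subdivisions. As they point out, erasing backtracks does not produce the NBRW on a general graph.

General graphs of bounded degree were treated by Hermon \cite{H}. To pass from recurrence of the SRW to that of the NBRW, he samples a lazy, averaged version of the walk at random times at which its orientation is uniform. This gives a reversible chain with unbounded jumps, which is compared with the SRW through flows of finite congestion. His transience results also use a theorem of Gaudilli\`ere and Landim \cite{GL} and rough embeddings between several auxiliary graphs. The time change was recently adapted to node2vec walks by Avena, Bet, Schroeder and Stegehuis \cite{ABSS}. We know of no other proof of Hermon's theorem.

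We work directly with the walk, viewed as a chain on paths of length $k$, and obtain both directions from one function: the probability $h$ of hitting a given state before leaving a finite set. The energy of $h$ is an escape probability. So if the chain is recurrent, $h$ provides test functions of small energy for the SRW. For the converse we pair $h$ with a test function $F$ that ignores orientation. This expresses the escape probability as a sum, over transitions $a\to b$, of terms $(F(b)-F(a))h(b)$. Reversing all paths replaces $h(b)$ by $-h(a^{\rr})$, where $a^{\rr}$ is $a$ read backwards. The average of the two expressions is a sum of products of two local differences, and Cauchy--Schwarz finishes the proof.

\subsection{Basic definitions}

Throughout, $G=(V,E)$ is a connected simple graph with at least one edge and with maximal degree $\Delta<\infty$. Fix $k\ge1$. The \emph{edge $k$-NBRW} $(X_t)_{t\ge0}$ leaves $X_t$ along an edge chosen uniformly among those not used, in either direction, in its last $k$ steps. The \emph{vertex $k$-NBRW} moves to a uniform neighbor of $X_t$ outside $\{X_i: t-k\le i\le t\}$. A walk with no such move is \emph{stuck}, and then moves to a uniform neighbor. For $k=1$ both rules define the NBRW, which gets stuck only at leaves.

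A walk is \emph{recurrent} if, from every starting vertex, it a.s.\ returns to that vertex infinitely often. It is \emph{transient} if this fails for every starting vertex.

\subsection{The result}

We keep the labels that the following conditions have in \cite{H}. A \emph{trail} is a path with distinct edges, and a \emph{self-avoiding path} is one with distinct vertices.
\begin{itemize}
\item[$(1)$] The self-avoiding paths all of whose vertices have degree $2$ are of bounded length.
\item[$(2)$] For some $R$, there is a cycle in each ball of radius $R$.
\item[$\ek$] For some $R$, whenever two trails of length $k$ share a vertex, the edge $k$-NBRW can pass from the first to the second within $R$ steps.
\item[$\vk$] The same holds for self-avoiding paths and the vertex $k$-NBRW.
\item[$\ekk$] The edge $k$-NBRW is never stuck.
\item[$\vkk$] The vertex $k$-NBRW is never stuck.
\end{itemize}

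\begin{maintheorem}\label{thm:main}
The following hold on every connected graph $G$ of bounded degree.
\begin{itemize}
\item[(i)] Transience of the SRW implies transience of the NBRW.
\item[(ii)] Under $(2)$, and also under $(1)$, the SRW and the NBRW are both recurrent or both transient.
\item[(iii)] Under $\ek$ and $\ekk$, the SRW and the edge $k$-NBRW are both recurrent or both transient.
\item[(iv)] Under $\vk$ and $\vkk$, if $G$ is vertex-transitive, then transience of the SRW implies transience of the vertex $k$-NBRW.
\end{itemize}
\end{maintheorem}

With condition $(2)$ in Part (ii), this is \cite[Theorem 1]{H}. The version with condition $(1)$ answers \cite[Question 1.11]{H}, special cases of which were settled in \cite{JM}.

\subsection{Remarks on the sources of the proof}

We quote two textbook results: the Dirichlet principle for the SRW, and the formula for the stationary measure of a recurrent chain (Facts \ref{f:D} and \ref{f:stat}). Everything else is proved here, but several ideas are borrowed.

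Bounding a non-reversible capacity below by an energy, and above by a Cauchy--Schwarz type inequality (a \emph{sector condition}), is the scheme of \cite[Lemmas 2.5 and 2.6]{GL}. The symmetry \eqref{e:skew} is known as skew detailed balance \cite{TCV} and is also the starting point of \cite{H}. From \cite{H} we further take the identification of a path with its reversal, the three-move turn \eqref{e:turn}, and the plan of proving Part (iv) by showing that the stationary measure is invariant under automorphisms. What we add is the identity \eqref{e:key}, which yields the upper bound directly from the symmetry, and a one-step verification of the stationary measure in Lemma \ref{l:pi}.

\subsection{Organization of the paper}

In \S\ref{s:chain} we set up the chain on paths, and in \S\ref{s:comp} we compare it with the SRW. In \S\ref{s:pi} we find a stationary measure for the edge $k$-NBRW. Theorem \ref{thm:main} is deduced in \S\ref{s:proof}.

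\section{Notation and the walk as a Markov chain}\label{s:chain}

Consider the NBRW, or a $k$-NBRW that is never stuck. Then $Y_t:=(X_t,\ldots,X_{t+k})$ is a Markov chain. Its state space $\Omega$ consists of the trails of length $k$ in the edge case, and of the self-avoiding paths of length $k$ in the vertex case. Let $P$ be its kernel, and let $T$ and $T^+$ denote its hitting and return times. Write $a\to b$ if $P(a,b)>0$. The \emph{reversal} of $a=(a_0,\ldots,a_k)$ is $a^{\rr}:=(a_k,\ldots,a_0)$.

The transitions $a\to b$ correspond to the trails (respectively, self-avoiding paths) $(a_0,\ldots,a_k,b_k)$ of length $k+1$. For the NBRW we also have $(u,v)\to(v,u)$ when $v$ is a leaf. The following properties are immediate.
\begin{itemize}
\item[(P1)] If $a\to b$, then $b=(a_1,\ldots,a_k,b_k)$ and $b^{\rr}\to a^{\rr}$.
\item[(P2)] The positive entries of $P$ are bounded away from $0$.
\item[(P3)] Every directed edge of $G$ is the first step of some state.
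\end{itemize}
Let $\Gamma$ be the \emph{undirected} graph on $\Omega$ in which $a$ and $b$ are adjacent if $a\to b$ or $b\to a$, and let $d$ be its graph distance. By (P1), $\Gamma$ has bounded degree and reversal is an automorphism of $\Gamma$.

If all states are transient then so is the walk $(X_t)$, because each vertex lies on finitely many states. If all states are recurrent then so is the walk, because $Y_t=Y_0$ implies $X_t=X_0$. We do not assume that the chain is irreducible.

\section{Comparison with the SRW}\label{s:comp}

For a real function $g$ on the vertices of a graph $H$, let
$\EE_H(g):=\sum_{\{x,y\}\in E(H)}(g(x)-g(y))^2$.

\begin{fact}[Dirichlet principle, e.g.\ {\cite[Theorem 2.12]{W}}]\label{f:D}
Fix $x\in V$. The SRW on $G$ is recurrent iff $\inf_f\EE_G(f)=0$, where $f$ ranges over the finitely supported functions $V\to[0,\infty)$ with $f(x)\ge1$.
\end{fact}

We write $\lesssim$ for an inequality up to a constant factor which depends neither on the functions involved nor on the set $\Lambda$ below. For each fixed $r$ and all $g:\Omega\to\mathbb R$,
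\begin{equation}\label{e:path}
\sum_{a,b:\ d(a,b)\le r}(g(a)-g(b))^2\lesssim\EE_\Gamma(g).
\end{equation}
Indeed, each term is at most $r$ times the sum of the squared increments of $g$ along a shortest path from $a$ to $b$. Since $\Gamma$ has bounded degree, each edge is used by boundedly many pairs.

\begin{proposition}\label{p:comp}
Let $\pi$ be a stationary measure for $P$ with $0<\inf\pi\le\sup\pi<\infty$, and put $Q(a,b):=\pi(a)P(a,b)$.
\begin{itemize}
\item[(a)] Suppose that for some $R$,
\begin{equation}\label{e:near}
\min\{d(a,b),d(a,b^{\rr})\}\le R\quad\text{whenever $a$ and $b$ share a vertex.}
\end{equation}
If some state is recurrent, then the SRW is recurrent.
\item[(b)] Suppose that for some $R$ and all $a,b\in\Omega$,
\begin{gather}
d(a,a^{\rr})\le R,\label{e:flip}\\
Q(a,b)=Q(b^{\rr},a^{\rr}).\label{e:skew}
\end{gather}
If the SRW is recurrent, then every state is recurrent.
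\end{itemize}
\end{proposition}

\begin{proof}
Fix a state $o$, with first vertex $x$. For a finite set $\Lambda\subseteq\Omega$ containing $o$, let
\[
h(a):=\Pr_a[T_o<T_{\Omega\setminus\Lambda}],\qquad \kappa:=\pi(o)\bigl(1-Ph(o)\bigr).
\]
Here $Ph(o)$ is the probability of returning to $o$ without leaving $\Lambda$. Hence $\kappa$ decreases to $\pi(o)\Pr_o[T_o^+=\infty]$ as $\Lambda$ increases to $\Omega$.

We have $h(o)=1$, $h=Ph$ on $\Lambda\setminus\{o\}$, and $h=0$ off $\Lambda$. So every $F:\Omega\to\mathbb R$ vanishing off $\Lambda$ satisfies
\begin{equation}\label{e:parts}
F(o)\kappa=\sum_{a,b}Q(a,b)F(a)\bigl(h(a)-h(b)\bigr)=\sum_{a,b}Q(a,b)\bigl(F(b)-F(a)\bigr)h(b).
\end{equation}
The sums have finitely many non-zero terms, and the second equality holds because both marginals of $Q$ equal $\pi$. Taking $F=h$ and adding the two sums gives $2\kappa=\sum_{a,b}Q(a,b)(h(a)-h(b))^2$. By (P2) and the lower bound on $\pi$,
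\begin{equation}\label{e:energy}
\EE_\Gamma(h)\lesssim\kappa .
\end{equation}

(a) Take $o$ recurrent. Using (P3), choose for each $v\in V$ a state $s(v)$ starting at $v$, with $s(x)=o$. Put
\[
g(a):=h(a)+h(a^{\rr}),\qquad f(v):=g(s(v)).
\]
Then $f$ is non-negative and finitely supported, and $f(x)\ge1$. Adjacent vertices $u,v$ lie on a common state, so two applications of \eqref{e:near} show that $s(u)$ is within distance $2R$ of $s(v)$ or of $s(v)^{\rr}$. On both of these states $g$ equals $f(v)$. Thus $(f(u)-f(v))^2$ is a term of the sum \eqref{e:path} with $r=2R$. Each term arises from at most $\Delta$ edges, since $s(u)$ determines $u$. Hence
\[
\EE_G(f)\lesssim\EE_\Gamma(g)\le4\EE_\Gamma(h)\lesssim\kappa .
\]
As $\Lambda$ increases to $\Omega$ we have $\kappa\to0$, and Fact \ref{f:D} shows that the SRW is recurrent.

(b) Take any $o$, and any $f$ as in Fact \ref{f:D}. Put $F(a):=f(a_0)+f(a_k)$ and let $\Lambda$ be the support of $F$. Then $F(o)\ge1$ and $F(a^{\rr})=F(a)$. If $a\to b$, then $F(b)-F(a)$ is the sum of the increments of $f$ along the first edge of $a$ and the last edge of $b$. Each edge of $G$ lies on boundedly many states, so $\EE_\Gamma(F)\lesssim\EE_G(f)$.

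Substitute $(b^{\rr},a^{\rr})$ for $(a,b)$ in the last sum of \eqref{e:parts}. By \eqref{e:skew} that sum becomes $\sum_{a,b}Q(a,b)(F(a)-F(b))h(a^{\rr})$. Adding its two forms, we get
\begin{equation}\label{e:key}
2F(o)\kappa=\sum_{a,b}Q(a,b)\bigl(F(b)-F(a)\bigr)\bigl(h(b)-h(a^{\rr})\bigr).
\end{equation}
If $a\to b$ then $d(b,a^{\rr})\le R+1$ by \eqref{e:flip}. Since $Q$ is bounded, Cauchy--Schwarz, \eqref{e:path} and \eqref{e:energy} give
\[
\kappa^2\lesssim\EE_\Gamma(F)\,\EE_\Gamma(h)\lesssim\EE_G(f)\,\kappa .
\]
Therefore $\pi(o)\Pr_o[T_o^+=\infty]\le\kappa\lesssim\EE_G(f)$. By Fact \ref{f:D} the right side can be made arbitrarily small, so $o$ is recurrent.
\end{proof}

\section{A stationary measure for the edge $k$-NBRW}\label{s:pi}

\begin{lemma}\label{l:pi}
Under $\ekk$, the edge $k$-NBRW has a stationary measure $\pi$ which satisfies \eqref{e:skew} and $\Delta^{-k}\le\pi\le\Delta$.
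\end{lemma}

\begin{proof}
For a trail $\gamma=(\gamma_0,\ldots,\gamma_\ell)$, let $n_v(\gamma):=|\{0<i<\ell:\gamma_i=v\}|$ and
\[
w(\gamma):=\prod_{v\in V}\ \prod_{j=1}^{n_v(\gamma)}\frac1{\deg(v)-2j+1}.
\]
Each interior visit to $v$ uses two edges at $v$, so all denominators lie in $[1,\Delta]$. Note that $w(\gamma)$ depends only on the multiset of interior vertices of $\gamma$.

Put $Q(a,b):=w(a_0,\ldots,a_k,b_k)$ if $a\to b$, and $Q(a,b):=0$ otherwise. Then \eqref{e:skew} holds, and $\pi(a):=\sum_bQ(a,b)$ satisfies the stated bounds. All successors of $a$ receive the same weight, so $Q(a,b)=\pi(a)P(a,b)$. By \eqref{e:skew} we have $\sum_bQ(b,a)=\pi(a^{\rr})$. It remains to show that $\pi(a^{\rr})=\pi(a)$.

If $a_0=a_k$, then $a$ and $a^{\rr}$ can be extended along the same edges, and all these extensions have the same multiset of interior vertices. So $\pi(a)=\pi(a^{\rr})$.

If $a_0\ne a_k$, then $a$ uses exactly $2n_v(a)+1$ edges at $v:=a_k$. It therefore has $m:=\deg(v)-2n_v(a)-1$ extensions, and $m\ge1$ by $\ekk$. Each has weight $w(a)/m$. So $\pi(a)=w(a)$, and likewise $\pi(a^{\rr})=w(a^{\rr})=w(a)$.
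\end{proof}

\begin{remark}
The weight $w$ is familiar from growing self-avoiding trails \cite{L} and the mirror model. When all degrees are even, it is the probability that $\gamma$ follows independent uniform pairings of the edges at each vertex.

Our $\pi$ differs from the measure in equation (7.1) of the arXiv text of \cite{H}, which needs correcting when trails can revisit a vertex. For $G=\mathbb Z^2$ and $k=4$ that measure is constant. However, a state going once around a unit square has two predecessors, each of which moves to it with probability $1/3$, so constant measures are not stationary.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{s:proof}

By the last paragraph of \S\ref{s:chain}, whenever Proposition \ref{p:comp}(a) applies, transience passes from the SRW to the walk. Whenever Proposition \ref{p:comp}(b) applies, so does recurrence. We now check the hypotheses.

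\subsection{Proof of Parts (i) and (ii)}

Here the states are the directed edges. The probability $P((u,v),(v,y))$ is symmetric in $u$ and $y$, that is, $P(a,b)=P(b^{\rr},a^{\rr})$. Summing over $a$ shows that $\pi\equiv1$ is stationary, and \eqref{e:skew} holds. Two distinct edges with a common vertex can be crossed in succession, so \eqref{e:near} holds with $R=1$. This proves Part (i).

For Part (ii) we need \eqref{e:flip}. We may assume that $G$ is not a cycle, since on a cycle both walks are recurrent. Then every cycle in $G$ has a vertex of degree at least $3$. So under either $(1)$ or $(2)$ there is an $r$ such that every vertex is within distance $r$ of a vertex whose degree is not $2$.

Let $\rho(a):=d(a,a^{\rr})$, which depends only on the undirected edge underlying $a$. If $v$ is a leaf then $(u,v)\to(v,u)$. If $v$ has distinct neighbors $u,y,z$, then
\begin{equation}\label{e:turn}
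(u,v)\to(v,y)\leftarrow(z,v)\to(v,u).
\end{equation}
Thus $\rho\le3$ on every edge having an endpoint whose degree is not $2$. If $a$ and $b$ share a vertex, then \eqref{e:near} with $R=1$ gives $\rho(a)\le\rho(b)+2$. Hence $\rho\le2r+3$ everywhere. \qed

\begin{remark}
The walk that backtracks with probability $p\in(0,1)$ has kernel $(1-p)P(a,b)+p\mathbf 1\{b=a^{\rr}\}$. It satisfies (P1)--(P3) and all the hypotheses of Proposition \ref{p:comp}, with $\pi\equiv1$ and $R=1$. So it is recurrent iff the SRW is, which is \cite[Theorem 3]{H}.
\end{remark}

\subsection{Proof of Part (iii)}

Lemma \ref{l:pi} provides $\pi$ and \eqref{e:skew}. Condition $\ek$ gives $d(a,b)\le R$ whenever $a$ and $b$ share a vertex, and this contains both \eqref{e:near} and \eqref{e:flip}. \qed

\subsection{Proof of Part (iv)}

\begin{fact}[e.g.\ {\cite[Theorems 1.7.5 and 1.7.6]{N}}]\label{f:stat}
An irreducible recurrent chain has a stationary measure $\pi$ with values in $(0,\infty)$, and $\pi(b)/\pi(a)=\sum_{t\ge0}\Pr_a[Y_t=b,\ t<T_a^+]$ for all states $a,b$.
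\end{fact}

Suppose that some state of the vertex $k$-NBRW is recurrent. We must show that the SRW is recurrent. Condition $\vk$ gives \eqref{e:near}. Together with (P3) and the connectedness of $G$, it also makes the chain irreducible. Let $\pi$ be as in Fact \ref{f:stat}. Since $G$ is vertex-transitive, its automorphism group has finitely many orbits on $\Omega$. So by Proposition \ref{p:comp}(a) it suffices to show that $\pi$ is constant on each orbit.

We use the generating function form of Doeblin's ratio argument. Let $a,b$ lie in one orbit. For $\lambda\in(0,1)$ put $U:=\sum_{t\ge0}\lambda^tP^t$. Splitting paths from $a$ to $b$ at the first visit to $b$, or else at the last visit to $a$, gives
\[
\mathbb E_a[\lambda^{T_b}]\,U(b,b)=U(a,b)=U(a,a)\sum_{t\ge0}\lambda^t\,\Pr_a[Y_t=b,\ t<T_a^+]\le U(a,a)\frac{\pi(b)}{\pi(a)}.
\]
Automorphisms preserve $P$, so $U(a,a)=U(b,b)$. Cancel this factor and let $\lambda\uparrow1$. As $T_b<\infty$ a.s., we obtain $\pi(a)\le\pi(b)$. Exchanging $a$ and $b$ gives equality. \qed

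\end{document}
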